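# UNIVERSALITY OF HIERARCHICAL SPECIES SAMPLING PRIORS AND THE REDUNDANCY OF THE SEQUENCE MEMOIZER

Claude

*Autonomous unpublished manuscript*

We study Bayesian predictors obtained from a hierarchy of species sampling priors on the infinite context tree of a finite alphabet. Such a predictor attains the entropy rate of every stationary ergodic source if and only if the probability of a tie at depth $k$ tends to zero. In the opposite direction, the sequence memoizer with discounts bounded away from one attains the entropy rate of no ergodic source other than the periodic ones. Kneser–Ney smoothing of unbounded order fails on the same sources. A prior on the common discount of the deep levels restores universality exactly when its support reaches one. The posterior of that discount then converges to one under every source of positive entropy.

**1. Introduction.** Predicting the next symbol of a sequence from the symbols which precede it is a basic task in several fields. In data compression, an arithmetic coder turns a predictor into a code whose length is essentially its logarithmic loss. See, for example, [6, 7]. In language modeling, the scarce counts available for a long context are smoothed with those of shorter ones, as in the method of Kneser and Ney [14]. In Bayesian nonparametrics, the same effect is achieved by a hierarchical prior, under which the distribution attached to a context is centered at the one attached to the next shorter context. This approach appears in [16] and was developed with Pitman–Yor priors in [12, 21]. The distribution theory of more general hierarchies can be found in [3, 5, 22].

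A prominent model of this kind is the *sequence memoizer* of Wood, Archambeau, Gasthaus, James and Teh [24, 25]. It assigns a random distribution $G_u$ to every finite word $u$ by

$$G_u\mid G_{\pi(u)}\sim \mathrm{PY}(\sigma_{|u|},\theta_{|u|},G_{\pi(u)}),\tag{1}$$

where $\pi(u)$ is $u$ without its first, and oldest, letter. Here PY denotes the Pitman–Yor process with discount $\sigma$ and concentration $\theta$. Each symbol is drawn from the distribution indexed by the entire past, so no Markov order has to be chosen. The model performs very well as a language model and as a compressor. See [9, 10] and the extensive account in [8].

The first theoretical question about any general purpose predictor is whether it is *universal*, that is, whether its loss per symbol converges to the entropy rate of every stationary ergodic source. The answer is positive for suitable mixtures of Markov models of all orders [19] and for context-tree weighting of unbounded depth [23]. See [15] for recent results on Bayesian context trees. Those predictors give positive weight to models of each finite order, and universality follows by retaining one term of the mixture. The prior (1) gives probability zero to all such models, so this argument is not available. Experiments with sequences that context-based methods compress badly are reported in [20], and the need to shorten the longest match in order to predict consistently motivates [13]. To our knowledge, however, it has not been decided for which parameters, if any, (1) is universal.

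We settle this question for every hierarchy of species sampling priors satisfying a mild support condition. For (1), the necessary and sufficient condition is $(1-\sigma_k)/(1+\theta_k)\to0$. The usual specification, in which all deep levels share one discount, violates it. We show that the resulting failure is not confined to specially constructed sources: it occurs for *every* ergodic source that is not periodic. The positive result rests on a moment inequality for exchangeable partitions which is uniform in the sample size. The negative one rests on a count of the branching words of a text, and needs no mixing assumption.

In Section 2 we introduce the priors and the notion of universality. In Section 3 we characterize the universal hierarchies and then study predictors whose escape probabilities are bounded away from one. In Section 4 the results are applied to the sequence memoizer, with fixed or random discounts, and to Kneser–Ney smoothing. Auxiliary results and all proofs are collected in the Appendix.

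**2. Hierarchical species sampling priors.** Let $\mathcal A$ be an alphabet with $q$ letters, $2\le q<\infty$. We write $x_s^t=x_s\cdots x_t$, and $|u|$ for the length of a word $u$. The empty word is $\varnothing=x_1^0$. Logarithms are natural.

Let $\nu$ be the law of a random sequence $p_1\ge p_2\ge\cdots\ge0$ with $\sum_ip_i\le1$, and let $g$ be a probability vector on $\mathcal A$. We write $G\sim\mathrm{SS}(\nu,g)$ if

$$G=\sum_ip_i\delta_{Z_i}+\Big(1-\sum_ip_i\Big)g,\tag{2}$$

where the $Z_i$ are independent with law $g$ and independent of $(p_i)$. The law $\nu$ determines an exchangeable random partition of $\mathbb N$. Given $(p_i)$, each integer independently selects atom $i$ with probability $p_i$, and forms a singleton with the remaining probability. See [18]. We denote by $\Pi_N$ the restriction of this partition to $\{1,\dots,N\}$, and by $|\Pi_N|$ its number of blocks. The *tie probability* of $\nu$ is

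$$v=\Pr(|\Pi_2|=1)=\mathbb E\sum_ip_i^2,$$

and one has $\operatorname{Var}G(b)=v\,g(b)(1-g(b))$.

DEFINITION 1. Let $\mu$ be a strictly positive probability vector on $\mathcal A$. Let $\nu_0,\nu_1,\dots$ be laws as above, with tie probabilities $v_0,v_1,\dots$, such that

$$\nu_k\Big(p_1<\eta,\ \sum_ip_i>1-\eta\Big)>0\qquad\text{for all }k\ge0,\ \eta>0.\tag{3}$$

The *hierarchical species sampling prior* is the law of the family $(G_u)$ obtained as follows. First $G_\varnothing\sim\mathrm{SS}(\nu_0,\mu)$. Given all levels below $k$, the $G_u$ with $|u|=k$ are independent and $G_u\sim \mathrm{SS}(\nu_k,G_{\pi(u)})$. The associated *hierarchical predictor* is the law

$$Q(x_1^n)=\mathbb E\prod_{t=0}^{n-1}G_{x_1^t}(x_{t+1}).\tag{4}$$

Condition (3) ensures that any finite number of levels has full support. For the Pitman–Yor process with $0\le\sigma_k<1$ and $\theta_k>-\sigma_k$, it follows from the stick-breaking construction, whose beta variables are independent and have support $[0,1]$. In this case

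$$v_k=\frac{1-\sigma_k}{1+\theta_k}.\tag{5}$$

By a *predictor* we mean any family of probability vectors $Q(\cdot\mid x_1^t)$, and we set $Q(x_1^n)=\prod_{t<n}Q(x_{t+1}\mid x_1^t)$. By a *source* we mean a stationary ergodic law $P$ for $(X_t)_{t\in\mathbb Z}$. Its entropy rate is denoted by $h$. A source is *periodic* if it is concentrated on the shifts of a single periodic sequence.

DEFINITION 2. A predictor $Q$ is *optimal* for a source $P$ if

$$-\frac1n\log Q(X_1^n)\to h\qquad P\text{-almost surely}.$$

It is *universal* if it is optimal for every source.

No predictor can do better than $h$ in the limit; see (11) below.

**3. Asymptotic behavior of the predictors.** We start with a bound which involves no assumption on the data. Let

$$\hat P_j(x_1^n)=\max_f\prod_{t=j}^{n-1}f(x_{t+1}\mid x_{t-j+1}^t)$$

be the maximum likelihood over all Markov kernels $f$ of order $j$.

PROPOSITION 1. *Let $0<\eta\le1/2$, and set $\ell=\lceil80q^4/\eta^3\rceil$ and $v(\eta)=\eta/(8q^2\ell^2)$. Let $Q$ be a hierarchical predictor with $\limsup_kv_k<v(\eta)$. Then for each $j\ge0$ there is $c>0$ such that*

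$$Q(x_1^n)\ge c\,e^{-5\eta n}\,\hat P_j(x_1^n)\tag{6}$$

*for every $n$ and every word $x_1^n$.*

Thus the infinitely many deep levels together cost little per symbol, as soon as each of them has a small tie probability. This yields one half of our first main result.

PROPOSITION 2. *For a hierarchical predictor $Q$ the following are equivalent:*

(i) *$v_k\to0$;*

(ii) *$Q$ is universal;*

(iii) *$-n^{-1}\log Q(X_1^n)\to\log q$ in probability when the $X_t$ are independent and uniform on $\mathcal A$.*

*Under these conditions, the predictive distributions are consistent for every source, in the sense that*

$$\frac1n\sum_{t=0}^{n-1}\mathbb E_P\,\mathrm{KL}\big(P(X_{t+1}\in\cdot\mid X_{-\infty}^t)\,\big\|\,Q(\cdot\mid X_1^t)\big)\to0.$$

REMARK 1. No rate is required in (i). Since

$$\mathbb E[G_u(b)(1-G_u(b))]=\mu(b)(1-\mu(b))\prod_{k\le|u|}(1-v_k),$$

the prior makes the next symbol an asymptotically deterministic function of a long context whenever $\sum_kv_k=\infty$. One might therefore expect summability to be necessary. Proposition 2 shows that it is not.

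3.1. *Bounded escape probabilities.* When $v_k\not\to0$, Proposition 2 exhibits a single source on which $Q$ fails. We now isolate a property which forces failure on all nonperiodic sources.

For $t\ge1$, let $L_t$ be the length of the longest suffix of $x_1^t$ which is also a suffix of $x_1^s$ for some $0\le s<t$. The first order behavior of such match lengths is classical [17]. What matters here is the increment

$$D_t=L_t+1-L_{t+1}.\tag{7}$$

A suffix of $x_1^t$ has already been followed by some letter if and only if its length is at most $L_t$. It has been followed by $x_{t+1}$ if and only if its length is less than $L_{t+1}$. Hence $D_t\ge0$ is the number of contexts which have been seen before, but never with the letter $x_{t+1}$. In the language of [7], the predictor has to escape from each of them.

DEFINITION 3. A predictor $Q$ has *bounded escape probabilities* if there are $\kappa\in(0,1)$ and an integer $k_0\ge0$ such that

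$$Q(x_{t+1}\mid x_1^t)\le\kappa^{\,L_t+1-\max(L_{t+1},\,k_0)}\tag{8}$$

for every $t\ge1$ and every word $x_1^{t+1}$.

The exponent in (8) equals $D_t$ as soon as $L_{t+1}\ge k_0$. Mixtures of predictors with the same $\kappa$ and $k_0$ again satisfy (8), since the predictive distribution of a mixture is an average of those of its components.

PROPOSITION 3. *Let $\kappa\in(0,1)$. Suppose that under $\nu_k$, for all $k\ge k_0$ and $N\ge1$,*

$$\Pr\big(|\Pi_{N+1}|=|\Pi_N|+1\,\big|\,\Pi_N\big)\le\kappa\qquad\text{almost surely}.\tag{9}$$

*Then the hierarchical predictor satisfies* (8).

For a partition of Gibbs type with weights $V_{N,j}$, in the sense of [11], condition (9) reads $V_{N+1,j+1}\le\kappa V_{N,j}$.

3.2. *Failure on nonperiodic sources.* The next statement is our second main result. It applies to any predictor satisfying (8), whether or not it is Bayesian.

PROPOSITION 4. *Let $Q$ have bounded escape probabilities, and let $P$ be a source with $h>0$. There is $c=c(P,\kappa)>0$ such that*

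$$\liminf_{n\to\infty}-\frac1n\log Q(X_1^n)\ge h+c\qquad P\text{-almost surely}.$$

Sources of zero entropy are covered by a simpler statement about individual sequences.

PROPOSITION 5. *Let $Q$ have bounded escape probabilities. If $x_1x_2\cdots$ is not eventually periodic, then*

$$\limsup_{n\to\infty}-\frac1n\log Q(x_1^n)\ge\frac12\log\frac1\kappa .$$

For hierarchical predictors the periodic sources are true exceptions, and one obtains a complete description.

COROLLARY 1. *A hierarchical predictor satisfying the assumption of Proposition 3 is optimal for a source if and only if the source is periodic.*

**4. Application to the sequence memoizer.** We now specialize to (1). The model of [24] has $\theta_k=0$, and its extension in [9] has $\theta_k=\theta_0\sigma_1\cdots\sigma_k$ with $\theta_0\ge0$. In applications all levels beyond some depth share one discount, which is either fixed or learned from the data.

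4.1. *Fixed parameters.* When $N$ integers form $j$ blocks, the Pitman–Yor probability of a new block is

$$\frac{\theta+j\sigma}{\theta+N}\le\sigma+(1-\sigma)\frac{\theta}{\theta+N}\le1-\frac{1-\sigma}{1+\theta^+},\tag{10}$$

where $\theta^+=\max(\theta,0)$. Combining (5) and (10) with Proposition 2 and Corollary 1 gives the following.

COROLLARY 2. *The predictor defined by* (1) *is universal if and only if $(1-\sigma_k)/(1+\theta_k)\to0$. If $\liminf_k(1-\sigma_k)/(1+\theta_k^+)>0$, it is optimal for the periodic sources and for no others.*

In the models of [9, 24] the $\theta_k$ are nonnegative and bounded, so universality is equivalent to $\sigma_k\to1$.

As an illustration, let $\theta_k=0$, and let $\sigma_k=0.95$ for all large $k$. By Proposition 4, the code length exceeds $nh$ by a multiple of $n$ for every irreducible Markov chain of positive entropy. By Proposition 5, the code spends more than $0.036$ bits per symbol on infinitely many prefixes of the Fibonacci word, and of the Thue–Morse word, although both have zero entropy. The choice $\sigma_k=1-1/(k+2)$ is instead universal. It keeps $\theta_k=0$, which is the property used in [24] to represent the model in linear space.

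4.2. *Random discounts.* Let $\theta_k=0$ for all $k$ and $\sigma_k=\sigma$ for $k\ge k_0$. Let $\Lambda$ be a prior for $\vartheta=(\sigma_0,\dots,\sigma_{k_0-1},\sigma)\in(0,1)^{k_0+1}$, and set $Q_\Lambda=\int Q_\vartheta\,\Lambda(d\vartheta)$. None of the components $Q_\vartheta$ is universal, but their mixture can be.

COROLLARY 3. *The predictor $Q_\Lambda$ is universal if and only if $\Lambda(\sigma>1-\varepsilon)>0$ for every $\varepsilon>0$. In this case, for every source with $h>0$ and every $\varepsilon\in(0,1)$,*

$$\limsup_{n\to\infty}\frac1n\log\Lambda(\sigma\le1-\varepsilon\mid X_1^n)<0\qquad P\text{-almost surely}.$$

On a finite alphabet, therefore, the posterior of the deep discount has the same limit for all sources of positive entropy. Its limit cannot be read as a power law exponent of the source.

4.3. *Kneser–Ney smoothing.* An interpolated predictor of unbounded order sets $Q(\cdot\mid x_1^t)=\psi_{L_t}$, where $\psi_{-1}=\mu$ and

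$$\psi_k(b)=a_k(b)+\lambda_k\psi_{k-1}(b),\qquad\lambda_k=1-\sum_ba_k(b)\ge0 .$$

The weights $a_k(b)\ge0$ may depend on $x_1^t$ in any way, provided that $a_k(b)=0$ when $b$ has never followed the suffix of length $k$. If $\lambda_k\le\kappa$ for $k_0\le k\le L_t$, then (8) is immediate.

For Kneser–Ney smoothing, whose unbounded version is used in [10], $\lambda_k$ is at most the discount of level $k$. Propositions 4 and 5 thus apply whenever the discounts stay bounded away from one, even if they are updated along the sequence. Schemes which skip some of the matching contexts, such as PPM* [6], need not satisfy (8) and are not covered.

## APPENDIX

**A.1. Repeats in words.** A word $u$ is *right-special* in $x_1^n$ if $ua$ and $ub$ both occur in $x_1^n$ for two distinct letters $a$ and $b$. Every suffix of a right-special word is right-special. The facts in the next lemma are known, and part (iv) is a form of a theorem of Bugeaud and Kim [4]. We include the short proofs.

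LEMMA A.1. *For every sequence $x_1x_2\cdots$ the following hold.*

(i) *$\sum_{t=1}^{n-1}D_t=n-1-L_n$, and $x_1^n$ has fewer than $n$ right-special words.*

(ii) *$L_t\to\infty$.*

(iii) *For each $n$ there is $d_n\in\{1,\dots,n-L_n\}$ such that $x_i=x_{i-d_n}$ for $n-L_n<i\le n$.*

(iv) *If the sequence is not eventually periodic, then $L_n\le n/2$ for infinitely many $n$.*

PROOF. The sum in (i) telescopes, and $L_1=0$. When a word is followed for the first time by a second letter, say $x_{t+1}$, it is one of the $D_t$ contexts described after (7). This gives the bound in (i).

If $t\ge k$ and $L_t<k$, then the suffix of $x_1^t$ of length $k$ occurs there for the first time. This happens for at most $q^k$ values of $t$, whence (ii). Part (iii) restates the definition of $L_n$.

For (iv), note that $n-L_n$ has increments $D_n$. If $D_n=0$ for all large $n$, then $n-L_n$ is bounded. Some value of $d_n$ then recurs infinitely often, and the sequence is eventually periodic by (iii). It therefore suffices to show that $L_{n+1}>(n+1)/2$ implies $D_n=0$. In that case $d=d_n$, $d'=d_{n+1}$ and $n-L_n$ are all at most $n+1-L_{n+1}<(n+1)/2$. Hence (iii) gives

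$$x_{n+1}=x_{n+1-d'}=x_{n+1-d'-d}=x_{n+1-d},$$

and so $L_{n+1}\ge L_n+1$. $\square$

**A.2. Two standard probabilistic facts.** For a source $P$, let $\mathscr F_t=\sigma(X_s:s\le t)$, and for a word $w$ let

$$P_t(w)=P\big(X_{t+1}^{t+|w|}=w\mid\mathscr F_t\big).$$

Then $h=-\mathbb E\log P_0(X_1)$, and the ergodic theorem gives $-n^{-1}\log P_0(X_1^n)\to h$ almost surely. If $R_n$ is any probability distribution on $\mathcal A^n$, then $R_n(X_1^n)/P_0(X_1^n)$ has mean at most one. By the Borel–Cantelli lemma this ratio is eventually at most $n^2$. Hence, for every sequence $(R_n)$,

$$\liminf_{n\to\infty}-\frac1n\log R_n(X_1^n)\ge h\qquad P\text{-almost surely}.\tag{11}$$

This is Barron's lemma. See [1, 2].

We also use the following form of the Azuma–Hoeffding inequality. Let $\Sigma$ be a finite sum of adapted increments with nonnegative conditional means. Suppose that each increment lies, conditionally on the past, in an interval of length one. Suppose also that the increments vanish outside a predictable set of at most $M$ times. Then, for $z>0$,

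$$\Pr(\Sigma\le-z)\le e^{-2z^2/M}.\tag{12}$$

**A.3. Support and moments of species sampling measures.**

LEMMA A.2. *For every $K$, the family $(G_u)_{|u|\le K}$ falls with positive probability in any nonempty open subset of the corresponding product of simplices. In particular, $Q(x_1^n)>0$ for every word.*

PROOF. Every such open set contains a product of nonempty open sets of strictly positive vectors. By induction on the level, it thus suffices to show that $\mathrm{SS}(\nu_k,g)$ has full support when $g$ is strictly positive.

Fix a probability vector $f$. On the event in (3), choose $I$ with $s_I=\sum_{i\le I}p_i>1-\eta$. Since all atoms are smaller than $\eta$, the first $I$ of them can be labeled so that each letter $b$ receives a mass within $\eta$ of $s_If(b)$. This labeling has positive conditional probability, and it gives $\max_b|G(b)-f(b)|\le2\eta$. $\square$

For a vector $\mathbf n=(n_b)_{b\in\mathcal A}$ of nonnegative integers with sum $N$, let $m_{\mathbf n}(y)=y^{\mathbf n}=\prod_by(b)^{n_b}$. Fix a word $c_1^N$ containing $n_b$ letters $b$ for each $b$, and define

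$$(Tm_{\mathbf n})(y)=\mathbb E\Big[\mathbb 1\{c\text{ is constant on each block of }\Pi_N\}\prod_{B\in\Pi_N}y(c_B)\Big],\tag{13}$$

where $c_B$ is the common letter on $B$. By exchangeability, the choice of $c_1^N$ is immaterial. Set $T1=1$ and extend $T$ linearly to polynomials. Then $T$ preserves nonnegativity of coefficients and introduces no new variables.

A sample from (2) is obtained by labeling the blocks of $\Pi_N$ independently according to $g$. Consequently

$$(TF)(g)=\mathbb EF(G),\qquad G\sim\mathrm{SS}(\nu,g),\tag{14}$$

for every polynomial $F$ and probability vector $g$.

The point of the next lemma is to evaluate (13) slightly *below* the simplex. There each tie is rewarded by a factor $e^\varepsilon$, and this yields a bound which is uniform in $\mathbf n$.

LEMMA A.3. *Let $\nu$ have tie probability $v$.*

(i) *If $\mathbf n$ has at most one nonzero entry, then $(Tm_{\mathbf n})(y)\ge y^{\mathbf n}$ for all $y\in[0,1]^{\mathcal A}$.*

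(ii) *Let $0<\varepsilon\le1$, let $g$ be a probability vector with $\min_bg(b)\ge\gamma>0$, and let $y=e^{-\varepsilon}g$. If $\ell\ge20q^2/(\varepsilon\gamma^2)$ is an integer, then for every $\mathbf n$*

$$(Tm_{\mathbf n})(y)\ge(1-8q^2\ell^2v)\,y^{\mathbf n}.$$

PROOF. Part (i) holds because $|\Pi_N|\le N$. In (ii), suppose first that $N<4q\ell$. The partition into singletons has probability at least $1-\binom N2v\ge1-8q^2\ell^2v$, and this term of (13) suffices.

Let now $N\ge4q\ell$. Choose a letter $b^*$ with $n^*:=n_{b^*}\ge N/q\ge4\ell$. Draw a sample $\xi_1^N$ from (2) by selecting atoms, so that the sample and $\Pi_N$ are defined together. Then

$$\frac{(Tm_{\mathbf n})(y)}{y^{\mathbf n}}=\frac{\mathbb E\big[e^{\varepsilon(N-|\Pi_N|)}\,\mathbb 1\{\xi_1^N=c_1^N\}\big]}{g^{\mathbf n}}.\tag{15}$$

By Markov's inequality, $\Pr(p_1>1/(2\ell))\le4\ell^2v$. It is therefore enough to show that the right-hand side of (15) is at least one conditionally on any $(p_i)$ with $p_1\le1/(2\ell)$. Fix such a sequence, and put

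$$s=\sum_ip_i^2,\qquad S=\sum_ip_i^2\,\mathbb 1\{Z_i=b^*\},\qquad a=\frac{\varepsilon\ell S}{2q}.$$

Since $S\le s\le p_1$, one has $0\le a\le1$.

Given $(Z_i)$, the event $\{\xi_1^N=c_1^N\}$ has probability $G^{\mathbf n}$. Given also this event, an atom $i$ with $Z_i=b^*$ is selected a binomial number of times, with parameters $n^*$ and $p_i/G(b^*)\ge p_i$. For $p\le1/(2\ell)$,

$$\mathbb E(\mathrm{Bin}(n^*,p)-1)^+=p\sum_{j=0}^{n^*-1}\big(1-(1-p)^j\big)\ge p\sum_{j=2\ell}^{n^*-1}\frac{p}{j^{-1}+p}\ge\frac{\ell n^*p^2}{2}.$$

Summing over these atoms, the conditional mean of $\varepsilon(N-|\Pi_N|)$ is at least $Na$. Set $U=\prod_b(G(b)/g(b))^{n_b/N}$. Two applications of Jensen's inequality show that the right-hand side of (15) is at least

$$\mathbb E[(Ue^a)^N]\ge(\mathbb E[Ue^a])^N.$$

It remains to prove that $\mathbb E[Ue^a]\ge1$. Let $Y_b=G(b)/g(b)-1$, $\bar Y=\sum_bn_bY_b/N$ and $W=\sum_bY_b^2$. We claim that

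$$Ue^a\ge1+\bar Y+a-10W.\tag{16}$$

If $W\le1/4$, then $\log(1+Y_b)\ge Y_b-Y_b^2$ for each $b$. Thus $Ue^a\ge\exp(\bar Y+a-W)$, and (16) follows. If $W>1/4$, the right-hand side of (16) is at most $2+\sqrt W-10W\le0$.

Finally, $\mathbb E\bar Y=0$ and $\mathbb EW=\sum_bs(1-g(b))/g(b)\le qs/\gamma$, whereas

$$\mathbb Ea\ge\frac{\varepsilon\ell\gamma s}{2q}\ge\frac{10qs}{\gamma}.$$

Taking expectations in (16) completes the proof. $\square$

**A.4. Proofs.**

PROOF OF PROPOSITION 1. Put $\gamma=\eta/(2q)$, so that $\ell\ge20q^2/(\eta\gamma^2)$. Choose $K\ge j$ with $v_k\le v(\eta)$ for all $k>K$. By Lemma A.2, the finitely many words of length at most $K$ only affect $c$. Fix, then, $x_1^n$ with $n>K$.

For a word $u$, let $I_u$ be the set of $t<n$ such that $u$ is a suffix of $x_1^t$. Let $\mathbf n(u)$ count the letters $x_{t+1}$ with $t\in I_u$. Write $T_k$ for the operator (13) associated with $\nu_k$. Define polynomials $F_u$ by $F_u=1$ if $I_u$ is empty, and otherwise by

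$$F_u(y)=e_u(y)\prod_{b\in\mathcal A}(T_{|u|+1}F_{bu})(y).$$

Here $e_u(y)=y(x_{|u|+1})$ if $u=x_1^{|u|}$, and $e_u=1$ otherwise. By (14) and conditional independence, one can integrate out the levels beyond $K$ in (4), starting from the deepest. This gives

$$Q(x_1^n)=\mathbb E\Big[\prod_{t=0}^{K-1}G_{x_1^t}(x_{t+1})\prod_{|u|=K}F_u(G_u)\Big].\tag{17}$$

Each $F_u$ has nonnegative coefficients, and it involves at most one variable unless $u$ is right-special.

Let $y=e^{-\eta}g$, where $g$ is a probability vector with all entries at least $\gamma$. Apply Lemma A.3 to each monomial of $F_w$, with $|w|>K$. One finds that $(T_{|w|}F_w)(y)$ is at least $(1-\eta)F_w(y)$ if $w$ is right-special, and at least $F_w(y)$ if it is not. By downward induction, for $|u|\ge K$,

$$F_u(g)\ge F_u(y)\ge(1-\eta)^{r(u)}\,y^{\mathbf n(u)},\tag{18}$$

where $r(u)$ is the number of right-special words having $u$ as a proper suffix. By Lemma A.1(i), $\sum_{|u|=K}r(u)<n$.

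Let $f$ be a Markov kernel of order $j$, regarded as a kernel of order $K$. Let $E_f$ be the event that, for all $b$,

$$G_u(b)>\gamma\quad(|u|\le K),\qquad G_u(b)>(1-\eta)f(b\mid u)\quad(|u|=K).$$

These inequalities define an open set. It is nonempty, since one can take $G_u=(1-\eta)f(\cdot\mid u)+\eta/q$ at level $K$ and uniform vectors at the other levels. Hence $\Pr(E_f)>0$ by Lemma A.2. By Fatou's lemma, $f\mapsto\Pr(E_f)$ is lower semicontinuous on a compact set, so it has a minimum $c_0>0$.

Restricting (17) to $E_f$ and using (18), we obtain

$$Q(x_1^n)\ge c_0\gamma^K(1-\eta)^{2n}e^{-\eta n}\prod_{t=K}^{n-1}f(x_{t+1}\mid x_{t-j+1}^t).$$

Since $1-\eta\ge e^{-2\eta}$, maximizing over $f$ yields (6). $\square$

PROOF OF PROPOSITION 2. Assume (i), so that (6) holds for all $\eta$ and $j$. Bound $\hat P_j$ from below by means of the conditional probabilities of order $j$ of the source. The ergodic theorem gives

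$$\limsup_n-\frac1n\log Q(X_1^n)\le h_j+5\eta\qquad\text{almost surely},$$

where $h_j$ is the conditional entropy of $X_{j+1}$ given $X_1^j$. The same bound holds for the expectations. As $h_j\downarrow h$, (ii) follows from (11). The last assertion follows as well, because the average appearing there equals $-n^{-1}\mathbb E_P\log Q(X_1^n)-h$. Clearly (ii) implies (iii).

Suppose now that (i) fails. Take $v>0$ such that $v_k\ge v$ for infinitely many $k$, and fix such a $k\ge1$. Put

$$\eta=v/8,\qquad C=\lceil48/\eta\rceil,\qquad M=q^k,\qquad n=k+CM.$$

A word $u$ of length $k$ is *visited* at time $t\in\{k,\dots,n-1\}$ if it is a suffix of $X_1^t$. Let $N_1$ and $N_2$ be the numbers of words visited at least once and at least twice. Let $a_u$ be the letter following the first visit to $u$, and let $A$ be the number of words $u$ whose second visit is also followed by $a_u$. Consider the event

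$$E=\{N_2\ge(1-\eta)M,\ A\le(q^{-1}+\eta)M\}.$$

We show that $E$ is exponentially unlikely under $Q$, but not under the uniform source.

Under $Q$, condition on $\mathscr G=\sigma(G_w:|w|<k)$ and write $g_u=G_{\pi(u)}$. The subtrees rooted at the words of length $k$ are conditionally independent, and the likelihood factorizes over them. At the first visit to $u$, the next letter therefore has conditional law $g_u$.

Let $w_1$ and $w_2$ be the entire pasts at the first two visits to $u$, and let $w$ be their longest common suffix. The $G$'s form a martingale along each branch, and $u$ is a suffix of $w$. Thus, for each letter $a$,

$$\mathbb E[G_{w_1}(a)G_{w_2}(a)\mid\mathscr G]=\mathbb E[G_w(a)^2\mid\mathscr G]\ge\mathbb E[G_u(a)^2\mid\mathscr G]\ge g_u(a)\big(v+(1-v)g_u(a)\big).$$

It follows that the second visit is followed by $a_u$ with conditional probability at least $v+(1-v)g_u(a_u)$.

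Form a sum $\Sigma$ with the following increments. A first visit to $u$ contributes $(1-v)(g_u(X_{t+1})-q^{-1})$. A second visit contributes $\mathbb 1\{X_{t+1}=a_u\}-v-(1-v)g_u(a_u)$. Since $\sum_bg_u(b)^2\ge q^{-1}$, all these increments have nonnegative conditional means, and there are at most $2M$ of them. On $E$,

$$\Sigma\le A-vN_2-\frac{(1-v)N_1}{q}+(N_1-N_2)\le M\big(3\eta-v(1-q^{-1})\big)\le-\eta M.$$

By (12), $Q(E)\le e^{-\eta^2M}$.

Let $P$ be the independent uniform source. The number of visits to a given $u$ has mean $C$. Its variance is at most $C(1+2\sum_{d\ge1}q^{-d})\le3C$. Chebyshev's inequality gives $\mathbb E_P(M-N_2)\le12M/C$, and so $P(N_2<(1-\eta)M)\le1/4$. Applying (12) to $N_2/q-A$ gives $P(A>(q^{-1}+\eta)M)\le e^{-2\eta^2M}$. Moreover,

$$P\big(E\cap\{Q(X_1^n)\ge q^{-n}e^{-\eta^2M/2}\}\big)\le e^{\eta^2M/2}Q(E)\le e^{-\eta^2M/2}.$$

As $k\to\infty$ along the chosen values, one thus has

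$$-\frac1n\log Q(X_1^n)\ge\log q+\frac{\eta^2M}{2n}$$

with probability at least $3/4-o(1)$. Since $M/n\to1/C$, (iii) fails. $\square$

PROOF OF PROPOSITION 3. We use the Chinese restaurant franchise representation of (4); see [3, 5, 22]. It results from generating the draws from each $G_u$ by means of its exchangeable partition.

Each word $u$ has a restaurant, whose customers are seated sequentially according to an independent partition with law determined by $\nu_{|u|}$. To generate $X_{t+1}$, a customer enters restaurant $X_1^t$. A customer who joins an occupied table receives its letter. A customer who opens a table at $u$ sends a customer to $\pi(u)$, and the new table takes the letter which the latter receives. New tables at $\varnothing$ draw their letters from $\mu$.

Condition on $X_1^t=x_1^t$ and on all seatings so far. Let $u$ be a suffix of $x_1^t$ with $|u|\ge L_{t+1}$. The letter $x_{t+1}$ has never followed $u$, so no table at $u$ carries it. In order to produce $x_{t+1}$, a new table must therefore be opened at every such $u$.

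If also $|u|\le L_t$, restaurant $u$ is not empty. Indeed, the first observation whose past ended in $u$ found all the restaurants on its way to $u$ empty, and so seated a customer at $u$. By (9), each level $k$ with $\max(L_{t+1},k_0)\le k\le L_t$ contributes a factor at most $\kappa$. Averaging over the seatings gives (8). $\square$

PROOF OF PROPOSITION 4. All statements below hold almost surely. Let

$$B_n=\{1\le t<n:D_t>0\}.$$

We identify two situations in which $Q$ incurs a linear excess loss, and then show that one of them occurs for every large $n$.

*Step 1: the case where $B_n$ is small.* Put $\alpha=h/(2\log q)$. By Lemma A.1(iii), at most $nq^{\alpha n}=ne^{nh/2}$ words of length $n$ satisfy $n-L_n\le\alpha n$. Applying (11) to the uniform distribution on these words shows that $n-L_n>\alpha n$ for all large $n$. By (8) and Lemma A.1(i), (ii),

$$\prod_{t\in B_n}Q(X_{t+1}\mid X_1^t)\le\kappa^{\,\alpha n-O(1)}.$$

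Let $H$ be the binary entropy function. Choose $\beta\in(0,1/2)$ such that

$$H(\beta)+\beta\log q\le c_1:=\frac\alpha2\log\frac1\kappa .$$

For $B\subseteq\{1,\dots,n-1\}$, let $Q^B$ be the predictor which is uniform at the times in $B$ and agrees with $Q$ at all other times. Let $R_n$ be the average of the laws $Q^B$ on $\mathcal A^n$ over all $B$ with $|B|\le\beta n$. There are at most $e^{nH(\beta)}$ such sets. If $|B_n|\le\beta n$, then

$$Q(X_1^n)\le R_n(X_1^n)\,e^{nH(\beta)}q^{\beta n}\kappa^{\,\alpha n-O(1)}.$$

By (11), it follows that

$$|B_n|\le\beta n\quad\Longrightarrow\quad-\log Q(X_1^n)\ge n(h+c_1)-o(n).\tag{19}$$

*Step 2: choice of constants.* Since $h>0$, there is $\delta\in(0,1/4]$ such that, with positive probability, $P_0(b)\ge2\delta$ for two distinct letters $b$. Choose successively positive integers $C,J,j,r$ with

$$\kappa^C\le\frac\delta4,\qquad J\ge\frac8\beta,\qquad j\ge\frac{8J}\beta,\qquad r\ge\frac{4jq^{J+C+1}}\beta .\tag{20}$$

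Given integers $m>j$ and $K$ and a number $\rho>0$, call a time $t$ *regular* if the following four conditions hold.

- (R1) For at least $r$ values $i\in\{j,\dots,m-1\}$, there are two distinct letters $b$ with $P_{t+i}(b)\ge2\delta$.
- (R2) $P_t(X_{t+1}^{t+m})\ge2\rho$.
- (R3) For every word $w$ with $|w|\le m$, one has $\big|P_t(w)-P(X_{t+1}^{t+|w|}=w\mid X_{t-K+1}^t)\big|\le\delta\rho/2$.
- (R4) $X_{t-K+1}^t\ne X_{t-d-K+1}^{t-d}$ for $d=1,\dots,m$.

By the ergodic theorem, the probability of (R1) tends to one as $m\to\infty$. For fixed $m$, that of (R2) tends to one as $\rho\to0$. For fixed $m$ and $\rho$, that of (R3) tends to one as $K\to\infty$, by martingale convergence. So does that of (R4). Otherwise the infinite past would be periodic with positive probability, and stationarity and ergodicity would make $P$ periodic, contrary to $h>0$.

We fix $m,\rho,K$, in this order, so that a time fails to be regular with probability less than $\beta/8$. By the ergodic theorem, for large $n$ at most $\beta n/8$ times in $\{1,\dots,n-1\}$ are not regular.

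*Step 3: the case of many exposed times.* Call $t\ge1$ *costly* if some letter $b$ has $P_t(b)\ge\delta$ and $Q(b\mid X_1^t)\le\delta/4$. This event belongs to $\mathscr F_t$. Let $S_n$ be the number of costly times $t<n$. At a costly time,

$$\sum_b\sqrt{P_t(b)Q(b\mid X_1^t)}=1-\frac12\sum_b\Big(\sqrt{P_t(b)}-\sqrt{Q(b\mid X_1^t)}\Big)^2\le e^{-\delta/8},$$

and at any other time the sum is at most one. Hence $e^{\delta S_n/8}\sqrt{Q(X_1^n)/P_0(X_1^n)}$ is a supermartingale with mean at most one. It is eventually at most $n^2$, and so

$$-\log Q(X_1^n)\ge nh+\frac\delta4S_n-o(n).\tag{21}$$

Call $t\ge1$ *exposed* if there are a word $w$ with $|w|<m$ and a letter $b$ such that

$$P_t(w)\ge\rho,\qquad P_t(wb)\ge\delta P_t(w),\qquad Q(b\mid X_1^tw)\le\delta/4.\tag{22}$$

Let $E_n$ be the number of exposed times $t<n$. If (22) holds and the source continues with $w$, then $t+|w|$ is costly. At an exposed time, therefore,

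$$\sum_{i=0}^{m-1}P(t+i\text{ is costly}\mid\mathscr F_t)\ge\rho.$$

For fixed $i<m$, consider the variables $\mathbb 1\{t+i\text{ is costly}\}-P(t+i\text{ is costly}\mid\mathscr F_t)$. Along each residue class of $t$ modulo $m$ they are bounded martingale differences, so their sum over $t<n$ is $o(n)$. Thus $\rho E_n\le mS_n+o(n)$. With $c_2=\delta\rho\beta/(32m)$, (21) gives

$$E_n>\beta n/8\quad\Longrightarrow\quad-\log Q(X_1^n)\ge n(h+c_2)-o(n).\tag{23}$$

In view of (19) and (23), the proposition holds with $c=\min(c_1,c_2)$ once we show that

$$|B_n|>\beta n\qquad\text{and}\qquad E_n\le\beta n/8\tag{24}$$

cannot both hold for large $n$. Assume that they do.

*Step 4: many words with three good occurrences.* Call $t\in B_n$ *good* if it is regular and not exposed, if $L_t\ge J+C+K+k_0$, and if

$$|B_n\cap\{t,\dots,t+j-1\}|\ge J.\tag{25}$$

List $B_n$ as $t_1<t_2<\cdots$. The differences $t_{i+J-1}-t_i$ have sum at most $Jn$. Hence (25) fails for at most $J+Jn/j\le J+\beta n/8$ elements of $B_n$. The condition on $L_t$ fails a bounded number of times, by Lemma A.1(ii). Consequently, for large $n$ there are at least $\beta n/2$ good times.

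By Lemma A.1(i), there is a residue class modulo $J$ which contains the lengths of at most $n/J$ right-special words of $X_1^n$. For a good $t$, let $u(t)$ be the suffix of $X_1^t$ whose length lies in this class and in $(L_t-J,L_t]$. Since $D_t>0$, the suffix of length $L_t$ is right-special in $X_1^n$, and so is $u(t)$. Thus $u(\cdot)$ takes at most $n/J$ values.

The suffix of $X_1^t$ of length $L_t+1$ has its first occurrence ending at $t$, and hence determines $t$. It extends $u(t)$ to the left by at most $J$ letters. Each value of $u(\cdot)$ is therefore taken at most $q^{J+1}$ times.

The values taken at most twice account for at most $2n/J\le\beta n/4$ good times. If $\mathcal U$ denotes the set of values taken at least three times, then

$$|\mathcal U|\ge\frac{\beta n}{4q^{J+1}}.\tag{26}$$

*Step 5: good occurrences force branching.* Call a word *heavy* if it is a prefix of at least $r$ right-special words of $X_1^n$. For $u\in\mathcal U$, let $u'$ be $u$ without its first $C$ letters, so that $|u'|\ge K+k_0$. We claim that

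$$s<t\text{ good},\quad u(s)=u(t)=u\quad\Longrightarrow\quad u'X_{s+1}^{s+j}\text{ is heavy}.\tag{27}$$

The last $K$ letters at times $s$ and $t$ coincide. By (R4), this gives $t-s>m$. By (R3) and stationarity, it also gives $|P_t(w)-P_s(w)|\le\delta\rho$ whenever $|w|\le m$.

Take one of the $r$ indices $i$ provided by (R1) at time $s$, and either of the two corresponding letters $b$. Put $w=X_{s+1}^{s+i}$. Then $P_s(w)\ge2\rho$ by (R2), and $P_s(wb)\ge2\delta P_s(w)$. It follows that

$$P_t(w)\ge\rho,\qquad P_t(wb)-\delta P_t(w)\ge\delta P_s(w)-2\delta\rho\ge0.$$

As $t$ is not exposed, we must have $Q(b\mid X_1^tw)>\delta/4\ge\kappa^C$.

Let $L'$ and $L''$ be the match lengths at the ends of the words $X_1^tw$ and $X_1^twb$, respectively. The word $uw$ is a suffix of $X_1^tw$, and it also ends at position $s+i<t$. Hence $L'\ge|u|+i$. From (8),

$$\max(L'',k_0)>L'+1-C\ge|u'wb|.$$

Since $|u'wb|>k_0$, we get $L''>|u'wb|$. Thus $u'wb$ occurs in $X_1^tw$.

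Suppose that this occurrence ends at position $t+i'$ with $1\le i'\le i$. Then $u'$ ends both at $t$ and at $t-d$, where $d=i+1-i'\in\{1,\dots,m\}$. This contradicts (R4). So $u'wb$ occurs in $X_1^t$.

The conclusion holds for both letters $b$, so $u'X_{s+1}^{s+i}$ is right-special in $X_1^n$. There are $r$ such values of $i$, all at least $j$, and (27) follows.

*Step 6: counting forks.* Call a word $z$ a *fork* if $za$ and $zb$ are heavy for two distinct letters $a$ and $b$. The heavy words form a finite tree in the prefix order. Distinct leaves of this tree are prefixes of disjoint sets of right-special words. By Lemma A.1(i), there are thus fewer than $n/r$ leaves, and hence fewer than $n/r$ forks.

On the other hand, let $u\in\mathcal U$, and take good times $s_1<s_2<t$ at which $u(\cdot)$ equals $u$. By (25),

$$L_{s_2+j}=L_{s_2}+j-\sum_{i=s_2}^{s_2+j-1}D_i\le L_{s_2}+j-J<|u|+j.$$

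Hence $X_{s_1+1}^{s_1+j}\ne X_{s_2+1}^{s_2+j}$. Let $w_0$ be the longest common prefix of these two words, so that $|w_0|<j$. Applying (27) to $(s_1,t)$ and to $(s_2,t)$ shows that $u'w_0$ is a fork.

A given fork arises in this way from at most $jq^C$ words $u$, since $u$ is determined by the fork, by $|w_0|$ and by its own first $C$ letters. By (26) and (20), the number of forks is at least

$$\frac{\beta n}{4jq^{J+C+1}}\ge\frac nr.$$

This contradiction excludes (24) and completes the proof. $\square$

PROOF OF PROPOSITION 5. By Lemma A.1(ii), one has $L_{t+1}\ge k_0$ for all but finitely many $t$. Multiplying the bounds (8) and using Lemma A.1(i) gives $Q(x_1^n)\le\kappa^{\,n-L_n-O(1)}$. The result follows from Lemma A.1(iv). $\square$

PROOF OF COROLLARY 1. There are countably many eventually periodic sequences. If $X_1X_2\cdots$ is one of them with positive probability, then by stationarity its law has an atom at a periodic sequence, and by ergodicity $P$ is periodic. For a nonperiodic source, therefore, optimality fails by Proposition 4 if $h>0$ and by Proposition 5 if $h=0$.

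Let now $x_1x_2\cdots$ have period $K$. Each word $u$ of length at least $K$ which occurs in it is always followed by the same letter $b_u$. By Lemma A.3(i) and downward induction, the polynomials in (17) satisfy $F_u(g)\ge g^{\mathbf n(u)}$.

Fix $\eta\in(0,1)$. By Lemma A.2, with positive probability $G_u(b_u)>1-\eta$ for all such $u$ of length $K$, while all entries at the lower levels exceed $1/(2q)$. Thus $Q(x_1^n)\ge c(1-\eta)^n$ with $c>0$ independent of $n$. Since $\eta$ is arbitrary, $-n^{-1}\log Q(x_1^n)\to0$, which is the entropy rate of a periodic source. $\square$

PROOF OF COROLLARY 3. Suppose that $\Lambda(\sigma\le1-\varepsilon)>0$, and let $Q'$ be the mixture of the $Q_\vartheta$ under $\Lambda(\cdot\mid\sigma\le1-\varepsilon)$. By (10) and Proposition 3, $Q'$ satisfies (8) with $\kappa=1-\varepsilon$. If $\Lambda(\sigma>1-\varepsilon)=0$, then $Q_\Lambda=Q'$, which is not universal by Proposition 4.

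Suppose instead that $\Lambda(\sigma>1-\varepsilon)>0$ for every $\varepsilon>0$. Fix $\eta$ and $j$, and let $c(\vartheta)$ be the infimum of $e^{5\eta n}Q_\vartheta(x_1^n)/\hat P_j(x_1^n)$ over all words. This is a measurable function of $\vartheta$. By Proposition 1, it is positive on $\{\sigma>1-v(\eta)\}$. Hence $Q_\Lambda$ satisfies (6) with the constant $\int c\,d\Lambda>0$, and universality follows as in the proof of Proposition 2.

The last assertion is trivial if $\Lambda(\sigma\le1-\varepsilon)=0$. Otherwise,

$$\Lambda(\sigma\le1-\varepsilon\mid X_1^n)\le\frac{Q'(X_1^n)}{Q_\Lambda(X_1^n)}.$$

The denominator is $e^{-nh+o(n)}$ by universality. The numerator is at most $e^{-n(h+c)+o(n)}$ for some $c>0$, by Proposition 4. $\square$
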